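# Effect of window length on the rank of random binary matrices and on windowed erasure codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider binary matrices with $k$ rows in which each column is supported on a randomly placed cyclic window of $w$ rows. Studholme and Blake conjectured that windows of length about $2\sqrt k$, holding about $2\log k$ ones, give the same rank behavior as a uniform random matrix. We settle this question. If $w\sim a\sqrt k$, the corank probabilities converge to the classical ones multiplied by the probability that the range of a Brownian bridge is less than $a$. This holds as soon as the mean column weight exceeds $\log k$ by a diverging amount. Thus $\sqrt k$ is the correct scale, but no fixed multiple of it gives the classical law. The mean overhead of the associated erasure code has a later transition, at $w=\frac12\sqrt{k\log k}$. We also find the overhead for shorter windows, and the load threshold for linear independence when $w$ is of order $\log k$.

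*Key words:* random matrix over a finite field, band matrix, phase transition, Brownian bridge, fountain code, ribbon retrieval.

## 1. Introduction and results

### 1.1. Rank of windowed matrices

Let $k\ge1$ and $1\le w=w(k)\le k$. Rows are indexed by the cycle $\mathbb Z_k$, and the *window* starting at $s\in\mathbb Z_k$ is $W(s)=\{s,\dots,s+w-1\}$. Let $\xi$ be a random element of $\mathbb F_2^w$, called the *pattern*. A random column is formed by choosing $s$ uniformly and independently of $\xi$, writing $\xi$ in $W(s)$, and putting zeros elsewhere. Let $v_1,v_2,\dots$ be independent columns of this kind. We study the corank
$$D_m=k-\operatorname{rank}_{\mathbb F_2}(v_1,\dots,v_m).$$

Logarithms are natural, limits are taken as $k\to\infty$, and $|y|$ is the number of ones in $y$. Put $\beta(y)=\mathbb E(-1)^{y\cdot\xi}$ for $y\in\mathbb F_2^w$. We say that the pattern has *strength* $d$ if
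$$\beta(y)\le e^{-2d|y|/w}\ \text{ for all }y,\qquad |\beta(y)|\le e^{-d/2}\ \text{ when }0.45w\le|y|\le0.55w.\tag{1}$$
Such a pattern also has every smaller strength. Lemma 1 verifies (1) in three cases.

* **(a)** The entries of $\xi$ are independent Bernoulli($p$) variables with $p\le1/2$. Here $d=pw$.
* **(b)** As in (a), but the first entry is forced to be 1 and $w\ge5$. Again $d=pw$.
* **(c)** The pattern is uniform among vectors of a given odd weight $d\le w/400$.

For a uniform $n\times(n+u)$ binary matrix and $j\ge\max(0,-u)$, the probability that the rank is $n-j$ tends, as $n\to\infty$, to
$$\pi_u(j)=2^{-j(j+u)}\prod_{i>j}(1-2^{-i})\prod_{i=1}^{j+u}(1-2^{-i})^{-1}\tag{2}$$
[see Kolchin (1999), Chapter 3]. We also need the distribution function of the range $\max B-\min B$ of a standard Brownian bridge $B$. By Kuiper (1960), it is
$$F(a)=1-2\sum_{i\ge1}(4i^2a^2-1)e^{-2i^2a^2},\qquad 0<a<\infty.$$
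It takes values in $(0,1)$ and extends continuously by $F(0)=0$ and $F(\infty)=1$.

**Theorem 1.** *Assume that the pattern has strength $d$ with $d-\log k\to\infty$, and that $w/\sqrt k\to a\in[0,\infty]$. Then for all fixed integers $u$ and $j\ge\max(0,-u)$,*
$$\mathbb P(D_{k+u}=j)\to F(a)\,\pi_u(j).$$
*In particular, the corank has the classical limit law if and only if $a=\infty$.*

Studholme and Blake (2006, 2010) showed that windows of order $\sqrt k$ are necessary for classical behavior. From simulations they conjectured that length about $2\sqrt k$ is sufficient. Theorem 1 confirms their scale. However, $F(2)=0.9899\ldots$, so the conjecture is false when read as an exact limit law.

The factor $F(a)$ has a simple source. If too few windows start in some long arc, the rows of that arc meet too few columns to be independent. Most of the work lies in proving that the windows create no other obstruction, although their entries may be very sparse. A potential kernel vector can be dense on some arcs and sparse on others. We separate the two kinds of regions and show that each dense arc costs a factor exponentially small in $w$. The surviving kernel vectors have density close to $1/2$ in every window, and a fresh column acts on them as a uniform column would.

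### 1.2. Number of columns needed for full rank

Let $T=\min\{m:D_m=0\}$, and call $T-k$ the *overhead*. For uniform columns its mean tends to
$$\mu=\sum_{i\ge1}\frac1{2^i-1}=1.6066\ldots.$$
For windowed columns the mean is sensitive to rare events, and the condition $w\gg\sqrt k$ is not enough.

**Theorem 2.** *Fix $0<\eta<1/2$.*

1. *If $w\ge(\frac12+\eta)\sqrt{k\log k}$ and the pattern has strength $2\log k$, then $\mathbb E(T-k)\to\mu$.*
2. *If $w\le(\frac12-\eta)\sqrt{k\log k}$, then $\mathbb E(T-k)\to\infty$ for every pattern.*
3. *In case* (a), *if $pw\le(2-\eta)\log k$, then $\mathbb E(T-k)\to\infty$ for every choice of $w$.*

Thus both constants in the first statement are optimal. Below the scale $\sqrt k$, the typical overhead is large as well, and it obeys a law of large numbers.

**Theorem 3.** *Assume that the pattern has strength $d$ with $d-\log k\to\infty$, and that $(\log k)^4\le w=o(\sqrt k)$. Then, in probability,*
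$$\frac{2w\,(T-k)}{k\log(k/w^2)}\to1.$$

Theorem 4, stated in Section 2.2, treats the complementary question of linear independence for windows as short as a multiple of $\log k$.

### 1.3. Related work and open problems

*Sparse matrices without windows.* When $w=k$, case (a) is a matrix with independent entries. That (2) persists down to about $\log k$ ones per column is classical; see Kolchin (1999) and Cooper (2000), and also Blömer, Karp and Welzl (1997). Calkin (1997) studied columns of fixed weight. We follow these authors in counting kernel vectors by a first moment. The idea of first excluding structured kernel vectors and then exposing the last few columns appears in Maples (2010) and Nguyen and Wood (2022).

*Randomly placed windows.* The obstruction caused by unevenly placed windows was observed by Studholme and Blake. In the other direction, Dietzfelbinger and Walzer (2019) proved by a queueing argument that $(1-\varepsilon)k$ columns with uniform patterns are independent with high probability for a suitable $w=O(\varepsilon^{-1}\log k)$. This was developed by Dillinger, Hübschle-Schneider, Sanders and Walzer (2022) and by Bienstock, Patel, Seo and Yeo (2023). These results concern dense patterns and need a growing gap between the numbers of rows and columns. Theorems 1 and 2 allow sparse patterns and a bounded gap.

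*Regularly placed windows.* Mészáros (2024) considered band matrices with uniform entries, where the windows follow the diagonal. There the classical law already appears at logarithmic width. The larger scale in Theorem 1 comes from the random placement.

*Questions left open.* We do not know the overhead for sparse patterns when $w$ is of order $\log k$. It would also be interesting to find the limit law in Theorem 1 when $d-\log k$ stays bounded. Finally, patterns with both a fixed weight and a forced first entry do not satisfy (1), and we do not treat them.

*Organization of the paper.* Section 2 describes the applications. Section 3 collects estimates on patterns and window positions. Theorems 1, 2, 3 and 4 are proved in Sections 4, 5, 6 and 7, respectively.

## 2. Applications to coding and hashing

### 2.1. Windowed erasure codes

A fountain code sends random sums of $k$ source packets. The message can be recovered exactly when the coefficient vectors received span $\mathbb F_2^k$, so the receiver needs $T$ packets. Uniform coefficients give a small overhead, but ordinary Gaussian elimination then uses order $k^2$ packet additions. Studholme and Blake introduced windows to reduce this to order $kw$, and sparse patterns to make encoding cheap. The claim that the overhead stays constant rested on their conjecture. A version of it was later used by Heidarzadeh and Banihashemi (2010) for network codes with overlapping chunks.

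By Theorem 1, when $w\sim a\sqrt k$ the limiting failure probability exceeds $1-F(a)$ for every fixed number of extra packets. Some values of this floor are given below.

| $a$ | 1 | 1.5 | 2 | 2.5 | 3 |
|---|---|---|---|---|---|
| $1-F(a)$ | $0.82$ | $0.18$ | $0.010$ | $1.8\times10^{-4}$ | $1.1\times10^{-6}$ |

By Theorem 2, the mean overhead at $w=2\sqrt k$ is unbounded. The same theorem gives a repair. Windows of length $0.51\sqrt{k\log k}$ and mean weight $2\log k$ achieve the limiting mean overhead of the uniform code.

### 2.2. Ribbon retrieval and key-value stores

In ribbon retrieval, and in the oblivious key-value store of Bienstock et al. (2023), each of $m<k$ keys is hashed to a windowed column with a uniform pattern. Arbitrary values can be stored if and only if the columns are independent. The known bounds give the order of the required window length, and concrete parameters have been chosen by experiment. The next result gives the exact exponent of the failure probability.

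For $0<\alpha<1$, let $\theta=\theta(\alpha)$ be the positive root of $\alpha(e^\theta-1)=\theta$, and set $\kappa=\min(\theta,\log2)$.

**Theorem 4.** *Let $\xi$ be uniform on $\mathbb F_2^w$. Assume that $m/k\to\alpha\in(0,1)$, $w\to\infty$ and $w=o(k)$. Then*
$$1-\exp\big(-ke^{-(\kappa+o(1))w}\big)\le\mathbb P(v_1,\dots,v_m\text{ are dependent})\le ke^{-(\kappa-o(1))w}.$$

In particular, if $w\sim c\log k$, the threshold load for independence is
$$\frac1{c\,(e^{1/c}-1)}\quad\text{if }c>\frac1{\log2},\qquad\qquad 0\quad\text{if }c<\frac1{\log2}.$$
It jumps from $0$ to $\log 2$ as $w$ passes $\log_2k$. As a numerical example, with $10\%$ spare space ($\alpha=1/1.1$) the failure probability decays like $2^{-0.271w}$.

## 3. Estimates on patterns and window positions

**Lemma 1.** *The patterns* (a), (b) *and* (c) *have the stated strengths.*

*Proof.* In case (a), $\beta(y)=(1-2p)^{|y|}$. In case (b), $\beta(y)=(-1)^{y_1}(1-2p)^{|y|-y_1}$. Both satisfy (1).

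For (c), fix $y$ with $|y|=t$, and let $\beta_i$ be the value of $\beta(y)$ for a uniform pattern of weight $i$. Then $\beta_0=1$ and $\beta_1=1-2t/w$. Adding an independent uniform unit vector to a pattern of weight $i$ shows that
$$(w-2t)\beta_i=(w-i)\beta_{i+1}+i\beta_{i-1}.\tag{3}$$

Suppose that $t\le0.45w$. The ratios $r_i=\beta_i/\beta_{i-1}$ satisfy $r_{i+1}=(w-2t-i/r_i)/(w-i)$. Since $d\le w/400$, induction gives $1/20\le r_i\le1-2t/w$ for $1\le i\le d$. Hence $0\le\beta_d\le e^{-2dt/w}$.

If $t\ge0.55w$, replacing $y$ by its complement changes the sign of $\beta_d$, because $d$ is odd. Thus $\beta_d\le0$.

If $0.45w\le t\le0.55w$, induction in (3) gives $|\beta_i|\le5^{-i}$ for $i\le d$. This suffices because $5^{-d}\le e^{-1.1d}$. ∎

Let $s_j$ be the starting point of column $j$, and put $W_j=W(s_j)$. An *arc* is a set of cyclically consecutive rows. Define
$$N(J)=\#\{j\le m:s_j\in J\},\qquad \Delta_m=\max_{J\text{ arc}}\big(|J|-N(J)\big).$$
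We call $|J|-N(J)$ the *deficit* of $J$. Note that $\Delta_m-1\le\Delta_{m+1}\le\Delta_m$.

**Lemma 2.** *We have $D_m\ge\Delta_m-w+1$. If $m=k+O(1)$, then $\Delta_m/\sqrt k$ converges in law to the distribution $F$.*

*Proof.* The inequality is trivial unless $\Delta_m\ge w$. In that case take an arc $J$ of maximal deficit, so that $|J|\ge w$. Its last $|J|-w+1$ rows are met only by windows starting in $J$. These rows span a space of dimension at most $N(J)$, which gives the inequality.

For the second claim, let $S_i=i-N(\{0,\dots,i-1\})$ for $0\le i\le k$. Then $\Delta_m=\max S-\min S+O(|m-k|)$. By Donsker's theorem for empirical processes, $S_{\lfloor kt\rfloor}/\sqrt k$ converges to a Brownian bridge. ∎

For upper tails it is convenient to write $s_j=\lfloor U_j\rfloor$, with $U_j$ uniform on $\mathbb R/k\mathbb Z$. Deficits then extend to real half-open arcs, with $|J|$ denoting length, and they are additive. If $m=(1+\varepsilon)k$ with $0\le\varepsilon\le1$, Chernoff's bound gives, for $z\ge0$,
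$$\mathbb P\big(|J|-N(J)>z\big)\le\exp\left(-\frac{(z+\varepsilon|J|)^2}{2(1+\varepsilon)|J|}\right).\tag{4}$$

**Lemma 3.** *Let $k\le m\le2k$. Divide $\mathbb R/k\mathbb Z$ into $Q$ cells of length $h=k/Q$. Let $\Delta_m^Q$ be the largest deficit of a possibly empty arc made of whole cells. There is an absolute constant $C$ such that, for $y\ge\sqrt h$,*
$$\mathbb P(\Delta_m>\Delta_m^Q+y)\le CQ\,e^{-y^2/(576h)}.$$

*Proof.* Halve the cells repeatedly, so that level $i$ has $Q2^i$ pieces of length $h2^{-i}$. Up to its endpoints, any arc is a disjoint union of an arc of whole cells and at most two pieces from each level $i\ge1$. Since $2\sum_{i\ge1}2^{-i/4}<12$, the event in question forces some piece of some level $i$ to have deficit greater than $y2^{-i/4}/12$. By (4), the probability of this is at most
$$\sum_{i\ge1}Q2^i\exp\left(-\frac{y^22^{i/2}}{576h}\right).$$
The claim follows since $y^2\ge h$. ∎

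The lower bounds use two standard facts. First, if $X$ is binomial with variance $\sigma^2$, and $x\to\infty$ with $x=o(\sigma)$, then Stirling's formula gives
$$\mathbb P(X\le\mathbb EX-x\sigma)=e^{-(1+o(1))x^2/2}.\tag{5}$$
Second, multinomial counts are negatively associated [Joag-Dev and Proschan (1983)]. Hence, for disjoint arcs $J_i$,
$$\mathbb P\big(N(J_i)>n_i\text{ for all }i\big)\le\prod_i\mathbb P\big(N(J_i)>n_i\big),\tag{6}$$
and the same holds with each $>$ replaced by $<$.

## 4. Proof of Theorem 1

### 4.1. A conditional estimate on the kernel

In Sections 4.1–4.4 we fix $\delta\in(0,1)$. We assume that the pattern has strength $d$, that $k$ is large, and that
$$(\log k)^4\le w\le k,\qquad k-\sqrt k\le m\le2k,\qquad d-\log k\to\infty,\qquad d\le2\log k.\tag{7}$$
The last condition can always be arranged by decreasing $d$.

Let $\mathcal R_m$ be the event that $\big|N(J)-|J|m/k\big|\le w/\log k$ for every arc $J$ with $|J|\le w$. By Bernstein's inequality,
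$$\mathbb P(\mathcal R_m^c)\le2k^2e^{-w/(5\log^2k)}\le k^{-10}.\tag{8}$$
On $\mathcal R_m$ the following hold.

* **(R1)** An arc of length at most $w$ contains at most $3w$ starting points.
* **(R2)** Each row lies in at least $w(m/k-1/\log k)$ of the windows $W_j$.
* **(R3)** Each arc of length at most $w/2$ is contained in at least $w/3$ of the $W_j$.

Let $\mathcal G_m=\mathcal R_m\cap\{\Delta_m\le(1-\delta)w\}$. We condition on starting points $s_1,\dots,s_m$ for which $\mathcal G_m$ holds, and write $\mathbb P^*$ and $\mathbb E^*$ for the conditional law and expectation. All estimates are uniform in $m$ and in these starting points.

Choose $\gamma\in(0,1/4)$, depending only on $\delta$, such that
$$22\gamma\log\frac e{2\gamma}\le\frac1{60},\qquad 4\gamma\log\frac e{2\gamma}\le\frac\delta4.\tag{9}$$
Given $x\in\mathbb F_2^k$, the *weight* of a set of rows is the number of ones of $x$ in it. A window is *thin* if its weight is at most $\gamma w$. It is *regular* if its weight is within $w/\log k$ of $w/2$. These terms apply to all $k$ windows, whether or not a column uses them. We call $x$ *balanced* if all its windows are regular.

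Let $\mathcal K_m=\{x:x\cdot v_j=0\text{ for all }j\le m\}$, so that $D_m=\dim\mathcal K_m$.

**Proposition 1.** *There is a constant $C$ such that the following hold.*

1. *The $\mathbb P^*$-probability that some nonzero $x\in\mathcal K_m$ has a thin window is at most $Cke^{-dm/k}+k^{-9}$.*
2. *The number of $x\in\mathcal K_m$ with no thin window has $\mathbb E^*$-expectation at most $(1+o(1))2^{k-m}$.*
3. *The number of $x\in\mathcal K_m$ that have no thin window and are not balanced has $\mathbb E^*$-expectation $o(2^{k-m})$.*

Let $t_j(x)$ be the weight of $W_j$, and set $z_j(x)=d\,t_j(x)/w$. By (1),
$$\mathbb P^*(x\in\mathcal K_m)\le\Psi(x):=\prod_{j\le m}\psi(z_j(x)),\qquad\text{where }\psi(z)=\frac{1+e^{-2z}}2.$$
It therefore suffices to bound sums of $\Psi$. The function $\psi(z)=e^{-z}\cosh z$ is decreasing, with $\psi(0)=1$, and for $z\ge0$,
$$\psi(z)\le e^{-z+z^2/2},\qquad\psi(z)\le e^{-\min(z,1)/2}.\tag{10}$$
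We will also use the bound $\sum_{i\le n}\binom wi\le(ew/n)^n$ for real $0<n\le w$. Its right-hand side is increasing in $n$.

### 4.2. Locally sparse vectors

Let $\mathcal S$ be the set of vectors for which every window has weight at most $2\gamma w$.

**Lemma 4.** *We have $\sum_{y\in\mathcal S\setminus\{0\}}\Psi(y)\le Cke^{-dm/k}+k^{-10}$. In particular, $\sum_{y\in\mathcal S}\Psi(y)\le2$.*

*Proof.* Partition $\mathbb Z_k$ into arcs, called blocks, with lengths between $w/5$ and $w/2$. A window contains at most 5 blocks and meets at most 7. Call two distinct blocks neighbors if some window meets both. Each block has at most 10 neighbors.

Let $n_0=w/d^3$. Given $y\in\mathcal S$, call a block $B$ *crowded* if its weight $n_B$ exceeds $n_0$. Note that $n_B\le2\gamma w$. Fix the set $\mathcal C$ of crowded blocks and their weights. Let $A$ be the set of rows lying in no window that meets a crowded block. We estimate $\Psi(y)$ using two disjoint families of columns.

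First take the columns whose windows meet $A$. These windows meet no crowded block, so $z_j\le7dn_0/w=7/d^2$. By (10) and (R2), the product of their factors is at most $\rho^{n}$, where $n$ is the weight of $A$ and
$$\rho=\exp\left(-d\Big(\frac mk-\frac1{\log k}\Big)\Big(1-\frac4{d^2}\Big)\right)\le e^3e^{-dm/k}.$$
Summing over the restriction of $y$ to $A$ gives at most $(1+\rho)^k$.

Next take the columns whose windows contain a crowded block. By (R3), each crowded block is contained in at least $w/3$ of these windows, and each window serves at most 5 blocks. The product of their factors is therefore at most
$$\prod_{B\in\mathcal C}\psi(dn_B/w)^{w/15}\le\prod_{B\in\mathcal C}e^{-\min(dn_B,\,w)/30}.$$

Every row outside $A$ lies in a crowded block or in an uncrowded neighbor of one. So the number of possible restrictions of $y$ to the complement of $A$ is at most $\prod_{B\in\mathcal C}(ew/n_B)^{11n_B}$. For $n_0<n\le2\gamma w$, we have
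$$11n\log\frac{ew}n\le\frac{\min(dn,w)}{60}.$$
Indeed, the bound by $w/60$ follows from (9), and the bound by $dn/60$ follows from $\log(ew/n)\le\log(ed^3)=o(d)$.

After summing over its weight, each crowded block thus contributes a factor at most
$$\zeta=w\,e^{-w/(60d^2)}\le k^{-12}.$$
Summing over $\mathcal C$ gives $\sum_{y\in\mathcal S}\Psi(y)\le(1+\rho)^k(1+\zeta)^k$. Now subtract $\Psi(0)=1$, and note that $k\rho\to0$ by (7). ∎

### 4.3. Vectors without thin windows

Set $b_j(x)=e^{4-d}$ if $W_j$ is regular, and $b_j(x)=k^{-2\gamma}$ otherwise. Since $\log k\le d\le2\log k$,
$$2\psi(z_j(x))\le1+b_j(x)\qquad\text{whenever }W_j\text{ is not thin}.\tag{11}$$
Let $G(x)=\prod_{j\le m}(1+b_j(x))$. Let $X$ be uniform on $\mathbb F_2^k$, and write $\mathbb E_X$ for the average over $X$. By Hoeffding's inequality, a given window fails to be regular for $X$ with probability at most
$$q=2e^{-2w/\log^2k}.$$

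**Lemma 5.** *We have $\mathbb E_XG(X)^2=1+o(1)$.*

*Proof.* Let $U$ be the number of $j\le m$ for which $W_j$ is not regular, and let $\lambda=2k^{-2\gamma}$. Then
$$1\le G(X)^2\le\exp(2me^{4-d})\,e^{\lambda U},$$
and the first factor on the right tends to 1.

By (R1), each $W_j$ meets fewer than $6w$ of the other column windows. Greedy coloring therefore splits the columns into $6w$ classes, with disjoint windows within each class. Regularity of disjoint windows is independent, so Hölder's inequality gives
$$\mathbb E_Xe^{\lambda U}\le\big(1+qe^{6w\lambda}\big)^{m/(6w)}.$$
For large $k$ we have $6\lambda\le1/\log^2k$. Hence $qe^{6w\lambda}\le2e^{-\log^2k}$, and the right-hand side tends to 1. ∎

*Proof of Proposition 1, parts 2 and 3.* If $x$ has no thin window, then $\Psi(x)\le2^{-m}G(x)$ by (11). The expectation in part 2 is thus at most $2^{k-m}\mathbb E_XG(X)$, and Lemma 5 applies.

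The vector $X$ fails to be balanced with probability at most $kq=o(1)$. By the Cauchy–Schwarz inequality, the expectation in part 3 is at most $2^{k-m}\big(kq\,\mathbb E_XG(X)^2\big)^{1/2}=o(2^{k-m})$. ∎

### 4.4. Vectors with a thin window

This is the only step that uses the bound on $\Delta_m$.

*Proof of Proposition 1, part 1.* Let $x\ne0$ have a thin window, and let $R$ be the union of its thin windows.

We first observe that any window $W\subset R$ has weight at most $2\gamma w$. A thin window meets $W$ in an initial segment, a final segment, or both. The longest such initial segment and the longest such final segment together cover $W$, and each has weight at most $\gamma w$.

If $R=\mathbb Z_k$, then $x\in\mathcal S$, and Lemma 4 bounds the total contribution of these vectors.

Otherwise, $I=\mathbb Z_k\setminus R$ is a union of $r\ge1$ maximal arcs $I_1,\dots,I_r$. They are separated by $r$ arcs of $R$, each of length at least $w$. We fix $I$ and sum $\Psi(x)$ over the corresponding vectors $x$. Let $R^\circ$ be the set of rows lying in no window that meets $I$. We treat the restrictions of $x$ to $R^\circ$, $R\setminus R^\circ$ and $I$ in turn.

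*The restriction to $R^\circ$.* Let $y$ agree with $x$ on $R^\circ$ and vanish elsewhere. Every window meeting $R^\circ$ lies in $R$, so $y\in\mathcal S$. As $\psi$ is decreasing, the columns whose windows avoid $I$ contribute at most $\Psi(y)$ to the product $\Psi(x)$. By Lemma 4, the sum of this factor over $y$ is at most 2.

*The restriction to $R\setminus R^\circ$.* This set is covered by the first and last windows of the $r$ arcs of $R$. Each of these $2r$ windows has weight at most $2\gamma w$. There are therefore at most
$$(e/2\gamma)^{4\gamma wr}\le e^{\delta wr/4}$$
possible restrictions, by (9).

*The restriction to $I$.* The starting points of windows meeting $I_i$ form an arc of length $|I_i|+w-1$. These $r$ arcs are disjoint, because the arcs of $R$ have length at least $w$. Since $\Delta_m\le(1-\delta)w$, the number of columns whose windows meet $I$ is at least
$$|I|+r(\delta w-1).$$
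None of these windows is thin. By (R1), at most $6wr$ of them fail to lie inside $I$. By (11), the product of the factors of all columns meeting $I$ is at most
$$2^{-|I|-r(\delta w-1)}\,e^{6wrk^{-2\gamma}}\,G_I(x),\qquad\text{where }G_I(x)=\prod_{j:W_j\subset I}(1+b_j(x)).$$
The function $G_I$ depends only on the restriction of $x$ to $I$, and $G_I\le G$. Its sum over all such restrictions is $2^{|I|}\mathbb E_XG_I(X)\le2^{|I|+1}$, by Lemma 5.

Multiplying the three bounds, the vectors with a given $I$ contribute at most
$$4\Big(2^{1-\delta w}\,e^{\delta w/4}\,e^{6wk^{-2\gamma}}\Big)^r\le4e^{-\delta wr/3}.$$
There are at most $k^{2r}$ choices of $I$ with $r$ arcs. Since $w\ge(\log k)^4$,
$$\sum_{r\ge1}4k^{2r}e^{-\delta wr/3}\le k^{-10}.$$
Adding the bound of Lemma 4 finishes the proof. ∎

Combining (8) with parts 1 and 2 gives an unconditional estimate. Under (7),
$$\mathbb P(D_m>0)\le\mathbb P\big(\Delta_m>(1-\delta)w\big)+2^{k-m+1}+Cke^{-dm/k}+k^{-8}.\tag{12}$$

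### 4.5. Exposing the last columns

*Proof of Theorem 1.* If $a=0$, Lemma 2 shows that $D_{k+u}\to\infty$ in probability, as required. Assume that $a>0$, and replace $d$ by $\min(d,2\log k)$. Fix $\delta\in(0,1)$ and an integer $b>|u|$, and put $m=k-b$. Then (7) holds.

Condition on $s_1,\dots,s_m$ satisfying $\mathcal G_m$. Let $\mathcal B$ be the event that every nonzero vector of $\mathcal K_m$ is balanced. Parts 1 and 3 of Proposition 1 give $\mathbb P^*(\mathcal B)\to1$.

We always have $D_m\ge b$. On $\mathcal B$, all $2^{D_m}-1$ nonzero kernel vectors are counted in part 2. Therefore
$$(2^b-1)\,\mathbb P^*(\mathcal B)+2^b\,\mathbb P^*(\mathcal B,\,D_m>b)\le(1+o(1))2^b,$$
and so
$$\mathbb P^*(\mathcal B,\,D_m=b)\ge1-2^{-b}-o(1).\tag{13}$$

Now condition also on $v_1,\dots,v_m$, and suppose that the event in (13) occurs. Choose a basis $x_1,\dots,x_b$ of $\mathcal K_m$. For a fresh column $v$, the nontrivial Fourier coefficients of the law of $(x_1\cdot v,\dots,x_b\cdot v)$ are the numbers $\mathbb E(-1)^{x\cdot v}$ with $x\in\mathcal K_m\setminus\{0\}$. Each such $x$ is balanced, so these numbers have modulus at most $e^{-d/2}$, by (1). By Fourier inversion, this law is within $2^be^{-d/2}=o(1)$ of uniform in total variation.

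The corank $D_{k+u}$ equals $b$ minus the rank of the $b\times(b+u)$ matrix with entries $x_i\cdot v_{m+l}$. Let $\pi_u^{(b)}(j)$ be the probability that a uniform matrix of this size has rank $b-j$. We have shown that
$$\big|\mathbb P^*(D_{k+u}=j)-\pi^{(b)}_u(j)\big|\le2^{-b}+o(1).\tag{14}$$

By Lemma 2 and (8), $\mathbb P(\mathcal G_m)\to F((1-\delta)a)$. If $\Delta_m>(1+\delta)w$, then Lemma 2 gives $D_{k+u}\ge\delta w-(b+u)$, which exceeds $j$ for large $k$. Hence
$$\limsup\mathbb P(D_{k+u}=j,\ \mathcal G_m^c)\le F((1+\delta)a)-F((1-\delta)a).$$
Average (14) over the starting points in $\mathcal G_m$. Then let $b\to\infty$, using (2), and finally let $\delta\to0$. ∎

## 5. Proof of Theorem 2

*Proof of part 1.* Take $d=2\log k$. We use (12) to control the tail of the sum
$$\mathbb E(T-k)=\sum_{m\ge k}\mathbb P(D_m>0).$$
Choose $\delta\in(0,1/2)$ such that $2(1-2\delta)^2(\frac12+\eta)^2\ge\frac12+\eta$, and fix an integer $Q\ge1152/\delta^2$. Apply Hoeffding's inequality to the at most $Q^2$ nonempty arcs of whole cells, and Lemma 3 with $y=\delta w$. This gives
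$$\mathbb P\big(\Delta_k>(1-\delta)w\big)\le Q^2e^{-2(1-2\delta)^2w^2/k}+CQe^{-2w^2/k}=O(k^{-1/2-\eta}).$$
By monotonicity, the same bound holds for $\Delta_m$ when $k\le m\le k+\sqrt k\log k$.

For $k+\sqrt k\log k\le m\le2k$, use (4) together with $(z+\varepsilon|J|)^2\ge4z\varepsilon|J|$. A union bound over arcs gives
$$\mathbb P\big(\Delta_m>(1-\delta)w\big)\le k^2\exp\left(-\frac{(1-\delta)w\log k}{\sqrt k}\right)\le k^{-8}.$$
Thus $\sum_{m=k}^{2k}\mathbb P(\Delta_m>(1-\delta)w)\to0$. Also,
$$\sum_{m\ge k}ke^{-dm/k}\le ke^{-d}\Big(1+\frac kd\Big)\to0.$$

At $m=2k$, (12) now gives $\mathbb P(D_{2k}>0)=O(k^{-3})$. Disjoint groups of $2k$ columns are independent, so
$$\sum_{m\ge2k}\mathbb P(D_m>0)\le2k\sum_{i\ge1}\mathbb P(D_{2k}>0)^i\to0.$$
Summing (12), we conclude that for each fixed $u_0\ge0$,
$$\limsup\sum_{u\ge u_0}\mathbb P(D_{k+u}>0)\le2^{2-u_0}.$$

By Theorem 1 with $a=\infty$, each term converges to $1-\pi_u(0)$. Hence $\mathbb E(T-k)\to\sum_{u\ge0}(1-\pi_u(0))$.

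To identify this sum, consider uniform columns. Their overhead is a sum of independent geometric variables with means $1/(2^i-1)$, for $1\le i\le k$. Monotone convergence shows that the sum equals $\mu$. ∎

*Proof of part 2.* Let $m=k+\lfloor\sqrt k\rfloor$, and let $J$ be an arc of length $\lfloor k/2\rfloor$. Then $N(J)$ has mean $|J|+O(\sqrt k)$ and variance $(1+o(1))k/4$. By (5), the deficit of $J$ is at least $(\frac12-\eta)\sqrt{k\log k}$ with probability $k^{-2(1/2-\eta)^2+o(1)}$. On this event $D_m>0$, by Lemma 2. Therefore
$$\mathbb E(T-k)\ge k^{1/2-2(1/2-\eta)^2+o(1)}\to\infty.\qquad∎$$

*Proof of part 3.* By part 2, after passing to subsequences, we may assume that $w\ge\sqrt k$. Let $d=pw$ and $m=k+\lceil k^{1-\eta/2}\rceil$, and let $Z$ be the number of zero rows.

A given row is zero with probability $(1-d/k)^m\sim e^{-d}$. Two given rows are both zero with probability at most
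$$\Big(1-\frac{2d}k+\frac{d^2}{kw}\Big)^m\sim e^{-2d}.$$
The second moment inequality gives, for large $k$,
$$\mathbb P(Z>0)\ge\tfrac13\min(1,ke^{-d})\ge\tfrac13k^{\eta-1}.\tag{15}$$
A zero row forces $T>m$. Hence $\mathbb E(T-k)\ge\frac13k^{\eta/2}\to\infty$. ∎

**Remark.** The first inequality in (15) shows that the assumption $d-\log k\to\infty$ cannot be dropped from Theorem 1. In case (a), if $pw\le\log k+O(1)$ and $a=\infty$, the probability of full rank stays bounded away from 1, uniformly over fixed $u$. By contrast, $\pi_u(0)\to1$ as $u\to\infty$.

## 6. Proof of Theorem 3

Replace $d$ by $\min(d,2\log k)$. Let $L=\log(k/w^2)$, so that $L\to\infty$ and $L/w\to0$. Fix $\eta\in(0,1)$.

*Upper bound.* Take $m=(1+\varepsilon)k$ with $\varepsilon\sim(1+\eta)L/(2w)$. Choose $\delta>0$ with $(1-2\delta)(1+\eta)\ge1+\eta/2$. By (12), it suffices to prove that $\mathbb P(\Delta_m>(1-\delta)w)\to0$.

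Apply Lemma 3 with $Q=\lceil L^2e^L\rceil$ and $y=\delta w$. Here $h\le w^2/L^2$ and $h\sim w^2/L^2$. We obtain
$$\mathbb P(\Delta_m>\Delta_m^Q+\delta w)\le CQe^{-\delta^2L^2/576}\to0.$$

Put $z=(1-2\delta)w$. For each $i$ there are at most $Q$ arcs made of $i$ cells. By (4) and the identity $(z+\varepsilon\ell)^2=4z\varepsilon\ell+(z-\varepsilon\ell)^2$,
$$\mathbb P(\Delta_m^Q>z)\le Q\,e^{-2z\varepsilon/(1+\varepsilon)}\sum_{i\ge1}\exp\left(-\frac{(z-\varepsilon ih)^2}{4ih}\right).$$
There are $O(L)$ terms with $\varepsilon ih\le2z$. Each other term is at most $e^{-\varepsilon^2hi/16}$, and $\varepsilon^2h\to(1+\eta)^2/4$. The sum is therefore $O(L)$, and
$$\mathbb P(\Delta_m^Q>z)=O\big(L^3e^{L-(1+\eta/2-o(1))L}\big)\to0.$$
Thus $T\le m$ with probability tending to 1.

*Lower bound.* Now take $m=(1+\varepsilon)k$ with $\varepsilon\sim(1-\eta)L/(2w)$, and let
$$\ell=\lceil w/\varepsilon\rceil\sim\frac{2w^2}{(1-\eta)L}.$$
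Then $w=o(\ell)$ and $\ell=o(k)$. For an arc $J$ of length $\ell$, the variance of $N(J)$ is $(1+o(1))\ell$. A deficit of $w$ corresponds to a downward deviation of $w+\varepsilon\ell\sim2w$ from the mean. By (5),
$$\mathbb P\big(N(J)\le\ell-w\big)=e^{-(1-\eta+o(1))L}.$$

For large $k$ there are at least $e^L$ disjoint arcs of length $\ell$. By (6), with probability tending to 1 one of them has deficit at least $w$. Lemma 2 then gives $T>m$. Since $\eta$ was arbitrary, the theorem follows. ∎

## 7. Proof of Theorem 4

*Upper bound.* Condition on the starting points. If the columns are dependent, there is a minimal nonempty set of columns with sum zero. By minimality, the union of their windows is an arc, possibly the whole cycle.

The patterns are uniform, so a given set of columns whose windows have union $A$ sums to zero with probability $2^{-|A|}$. Sets with $A=\mathbb Z_k$ therefore contribute at most $2^{m-k}$.

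If $A$ is a proper arc, all the starting points lie in the arc $J$ formed by its first $|A|-w+1$ rows. There are at most $2^{N(J)}$ such sets of columns. Hence the conditional probability of dependence is at most
$$2^{m-k}+\min\Big(1,\ \sum_{J\neq\emptyset}2^{N(J)-|J|-w+1}\Big).$$

Fix $0<\lambda<\kappa$. We use the inequality $\min(1,\sum a_J)\le\sum a_J^{s}$ with $s=\lambda/\log2<1$, together with
$$\mathbb Ee^{\lambda N(J)}\le\exp\Big(|J|\,\frac mk\,(e^\lambda-1)\Big).$$
The probability of dependence is then at most
$$2^{m-k}+ke^{-\lambda(w-1)}\sum_{\ell\ge1}\exp\Big(-\ell\Big[\lambda-\frac mk(e^\lambda-1)\Big]\Big).$$
Since $\lambda<\theta$, the bracket tends to a positive limit, so the series stays bounded. The term $2^{m-k}$ is negligible because $w=o(k)$. Letting $\lambda$ increase to $\kappa$ proves the upper bound.

*Lower bound.* Some column is zero with probability at least $1-\exp(-m2^{-w})$. This proves the bound when $\kappa=\log2$.

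Suppose that $\kappa=\theta$. By convexity, $\alpha e^\theta>1$. Let $c=1/(\alpha e^\theta-1)$ and $\ell=\lceil cw\rceil$. If an arc $J$ of length $\ell$ has $N(J)\ge\ell+w$, then the columns starting in $J$ are dependent, since they are supported on $\ell+w-1$ rows.

As $w=o(k)$, Stirling's formula gives $\mathbb P(N(J)=\ell+w)=e^{-(H+o(1))w}$, where
$$H=(c+1)\log\frac{c+1}{\alpha c}-(c+1)+\alpha c.$$
Since $c+1=c\alpha e^\theta$, we have
$$H=(c+1)\theta-c\alpha(e^\theta-1)=\theta.$$
Applying (6) to $\lfloor k/\ell\rfloor=ke^{-o(w)}$ disjoint arcs completes the proof. ∎
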